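# A short proof of Matsumoto's formula for the moments of an inverse real Wishart matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto expressed all joint moments of the entries of an inverse real Wishart matrix through the orthogonal Weingarten function. We prove his theorem, in its full parameter range, by pairing the moment tensor with products of the wedges $e_1\wedge\dots\wedge e_h$. Each pairing reduces to one-dimensional gamma integrals, and these give exactly the denominators in the definition of the Weingarten function. The only representation theory used is the textbook construction of the irreducible characters of the symmetric group and their central idempotents.

## 1. Introduction

### 1.1 The theorem

Let $\sigma$ be a real positive definite $d\times d$ matrix, let $\beta>\frac{d-1}2$, and put $\gamma=\beta-\frac{d+1}2$. The Wishart law $W_d(\beta,\sigma)$ has density proportional to
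$$
(\det w)^{\gamma}\,e^{-\operatorname{tr}(\sigma^{-1}w)} \tag{1}
$$
on the cone of real positive definite matrices. We write $W^{ij}$ and $\sigma^{ij}$ for the entries of $W^{-1}$ and $\sigma^{-1}$.

Let $\mathcal M(2n)$ be the set of perfect matchings of $\{1,\dots,2n\}$. Let $H_n\subset S_{2n}$ be the stabilizer of the matching $\{\{1,2\},\dots,\{2n-1,2n\}\}$; it has order $2^nn!$. We regard a matching $\mathfrak m$ as a permutation by listing its pairs as $\{\mathfrak m(1),\mathfrak m(2)\},\dots,\{\mathfrak m(2n-1),\mathfrak m(2n)\}$. Then $S_{2n}=\bigsqcup_{\mathfrak m}\mathfrak mH_n$.

For a partition $\mu\vdash 2n$, let $\chi^\mu$ be the irreducible character of $S_{2n}$ and $f^\mu$ its degree. For $\lambda\vdash n$, put $2\lambda=(2\lambda_1,2\lambda_2,\dots)$ and
$$
\omega^\lambda(g)=\frac1{2^nn!}\sum_{\zeta\in H_n}\chi^{2\lambda}(g\zeta),
\qquad
C_\lambda(z)=\prod_{i\ge1}\prod_{j=1}^{\lambda_i}(z+2j-i-1).
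$$
As in [Mat, §§4.5, 5], define
$$
\mathrm{Wg}^O(g;z)=\frac{2^nn!}{(2n)!}\sum_{\lambda\vdash n}\frac{f^{2\lambda}}{C_\lambda(z)}\,\omega^\lambda(g),
\qquad
\widetilde{\mathrm{Wg}}(g;\gamma)=(-2)^n\,\mathrm{Wg}^O(g;-2\gamma). \tag{2}
$$
If $\gamma>n-1$, every factor of $C_\lambda(-2\gamma)$ is negative, so $\widetilde{\mathrm{Wg}}$ is well defined.

**Theorem** (Matsumoto [Mat, Theorem 2]). *Let $d,n\ge1$ and $W\sim W_d(\beta,\sigma)$, and suppose $\gamma>n-1$. For all $k_1,\dots,k_{2n}\in\{1,\dots,d\}$,*
$$
\mathbb E\big[W^{k_1k_2}W^{k_3k_4}\cdots W^{k_{2n-1}k_{2n}}\big]
=\sum_{\mathfrak m\in\mathcal M(2n)}\widetilde{\mathrm{Wg}}(\mathfrak m;\gamma)\prod_{\{p,q\}\in\mathfrak m}\sigma^{k_pk_q}.
$$

### 1.2 Previous work

Von Rosen [vR] computed moments of low order. Khatri [Kh] computed the means of zonal polynomials of $W^{-1}$, and Letac and Massam [LM] treated all invariant moments. Graczyk, Letac and Massam [GLM] proved the complex analogue of the theorem. The function $\mathrm{Wg}^O$ was introduced by Collins and Śniady [CS], and its expansion (2) is due to Collins and Matsumoto [CM].

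Matsumoto's proof has three main ingredients.

1. An identity obtained from Stokes' formula on the cone expresses products of traces involving $\sigma^{-1}$ through moments of $W^{-1}$. For its proof he refers to the complex case in [GLM].
2. An identity for $\alpha$-hafnians, proved by comparing two recurrences, converts the resulting sum over permutations into a sum over matchings.
3. The resulting linear system is inverted by a lemma from [CM]. This lemma rests on the Gelfand pair $(S_{2n},H_n)$ and the specialization formula for zonal polynomials.

Zinn-Justin [ZJ] gave a more elementary proof of the third ingredient, using Jucys–Murphy elements and Young's orthogonal idempotents. Matsumoto's argument with this substitution is the simplest earlier proof that I know.

One can also assemble a proof from the invariant moments of [Kh, LM] and a theorem of Collins, Matsumoto and Saad [CMS, §3.1], which recovers entrywise moments of an invariant matrix from its trace moments. That route needs both zonal polynomials and the integration formula for Haar orthogonal matrices.

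### 1.3 What is new

The contribution is the proof in Section 2, which uses none of the three ingredients above. It computes the moments directly, so there is no linear system to derive or invert. It also uses no zonal polynomials, Jucys–Murphy elements, Haar integration or invariant theory. All $d$, all $n$ and all real $\gamma>n-1$ are treated at once, and the existence of the moments is part of the proof.

The tools are classical. Lemma 1 is an elementary piece of the Young–Schur–Weyl theory of tensors, and Lemma 2 is Bartlett's decomposition [Ba]. Both are proved below. The idea of evaluating a Wishart integral on a highest weight vector in triangular coordinates comes from the theory of zonal polynomials; see [Co], [Kh] and [FK, Chapters VII and XI]. The observation here is that this idea can be applied directly to the tensor of all moments. It then yields the character sum (2), and zonal polynomials are never needed.

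### 1.4 The two facts we quote

For $\mu\vdash 2n$, put
$$
P_\mu=\frac{f^\mu}{(2n)!}\sum_{g\in S_{2n}}\chi^\mu(g)\,g\ \in\ \mathbb R[S_{2n}].
$$
A *tableau* $t$ of shape $\mu$ is any bijective filling of the Young diagram of $\mu$ by $1,\dots,2n$. Let $a_t$ be the sum of the permutations preserving each row of $t$. Let $b_t$ be the signed sum of the permutations preserving each column. We use the following standard facts [FH, §§2.4, 3.4, 4.1–4.2].

**(F1)** The $P_\mu$ are orthogonal idempotents with sum $1$, and they form a basis of the centre of the group algebra. On an irreducible module with character $\chi^\mu$, the element $P_\nu$ acts as the scalar $\delta_{\nu\mu}$.

**(F2)** If $t$ has shape $\mu$, the left ideal generated by $b_ta_t$ is irreducible with character $\chi^\mu$. This is the usual definition of $\chi^\mu$.

## 2. Proof of the theorem

### Step 1. The theorem as an identity of tensors

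Give $\mathcal T=(\mathbb R^d)^{\otimes 2n}$ its standard inner product. The group $S_{2n}$ acts on $\mathcal T$ by permuting positions:
$$
(gx)_{k_1\dots k_{2n}}=x_{k_{g(1)}\dots k_{g(2n)}}.
$$
Each $P_\mu$ is self-adjoint, because $\chi^\mu(g^{-1})=\chi^\mu(g)$. A $d\times d$ matrix $G$ acts on $\mathcal T$ by $G^{\otimes 2n}$. This operator commutes with $S_{2n}$, and its adjoint is $(G^\top)^{\otimes 2n}$.

For a symmetric matrix $A$, let $A^{[n]}\in\mathcal T$ be the tensor with entries $A_{k_1k_2}\cdots A_{k_{2n-1}k_{2n}}$. Then
$$
G^{\otimes 2n}A^{[n]}=(GAG^\top)^{[n]}. \tag{3}
$$
The tensor $A^{[n]}$ is fixed by $H_n$. Writing $g=\mathfrak m\zeta$ in the definition of $P_{2\lambda}$ therefore gives
$$
P_{2\lambda}A^{[n]}=\frac{2^nn!}{(2n)!}\,f^{2\lambda}\sum_{\mathfrak m\in\mathcal M(2n)}\omega^\lambda(\mathfrak m)\;\mathfrak mA^{[n]}. \tag{4}
$$
The entries of $\mathfrak mA^{[n]}$ are $\prod_{\{p,q\}\in\mathfrak m}A_{k_pk_q}$. So, by (2) and (4), the theorem says exactly that
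$$
\mathbb E\,(W^{-1})^{[n]}=\sum_{\lambda\vdash n}c_\lambda\,P_{2\lambda}(\sigma^{-1})^{[n]},
\qquad c_\lambda:=\frac{(-2)^n}{C_\lambda(-2\gamma)}. \tag{5}
$$

A linear change of variables in (1) shows that $GWG^\top\sim W_d(\beta,G\sigma G^\top)$ for invertible $G$. By (3), the general case of (5) follows from the case $\sigma=I$ by applying $(\sigma^{-1/2})^{\otimes 2n}$.

We assume from now on that $\sigma=I$. Then $QWQ^\top$ has the same law as $W$ for every $Q\in O(d)$.

### Step 2. Test tensors

For a tableau $t$, let $r(p)$ be the index of the row containing $p$. If $t$ has at most $d$ rows, define
$$
v_t=b_t\big(e_{r(1)}\otimes\dots\otimes e_{r(2n)}\big)\in\mathcal T,
$$
where $e_1,\dots,e_d$ is the standard basis of $\mathbb R^d$.

**Lemma 1.** *Let $t$ have shape $\mu$, with at most $d$ rows.*

*(a) If $R$ is upper triangular, then $R^{\otimes 2n}v_t=\big(\prod_iR_{ii}^{\mu_i}\big)v_t$.*

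*(b) $P_\nu v_t=\delta_{\nu\mu}v_t$ for every $\nu\vdash 2n$.*

*(c) As $t$ ranges over all tableaux with at most $d$ rows and $Q$ over $O(d)$, the tensors $Q^{\otimes 2n}v_t$ span $\mathcal T$.*

*Proof.* (a) Up to the order of the positions, $v_t$ is the tensor product over the columns of $t$ of the wedges
$$
e_1\wedge\dots\wedge e_h=\sum_{g\in S_h}\operatorname{sgn}(g)\,e_{g(1)}\otimes\dots\otimes e_{g(h)},
$$
where $h$ is the height of the column. The matrix $R$ multiplies this wedge by $R_{11}\cdots R_{hh}$. Exactly $\mu_i$ columns have height at least $i$.

(b) By (F1) and (F2), $P_\nu b_ta_t=\delta_{\nu\mu}b_ta_t$. Apply both sides to $e_{r(1)}\otimes\dots\otimes e_{r(2n)}$, on which $a_t$ acts as the nonzero scalar $\prod_i\mu_i!$.

(c) For any $\mu\vdash2n$, let $Y_\mu$ be the sum of $b_ta_t$ over all tableaux of shape $\mu$. Conjugation permutes the summands, so $Y_\mu$ is central. Since $P_\mu Y_\mu=Y_\mu$, it is a multiple of $P_\mu$. It is nonzero, because the identity permutation has coefficient $1$ in each $b_ta_t$. Hence $1=\sum_\mu P_\mu$ is a linear combination of the elements $b_ta_t$, and
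$$
\mathcal T=\sum_t b_ta_t\mathcal T .
$$

If $t$ has more than $d$ rows, then $b_t\mathcal T=0$, since $b_t$ antisymmetrizes more than $d$ positions. So suppose $t$ has at most $d$ rows.

The space $a_t\mathcal T$ is the tensor product, over the rows of $t$, of spaces of symmetric tensors. By polarization, symmetric tensors are spanned by powers $x\otimes\dots\otimes x$. Thus $b_ta_t\mathcal T$ is spanned by the tensors
$$
b_t\big(x_{r(1)}\otimes\dots\otimes x_{r(2n)}\big)=X^{\otimes 2n}v_t,
$$
where $X$ is an arbitrary $d\times d$ matrix with columns $x_1,\dots,x_d$. Write $X=QR$, with $Q$ orthogonal and $R$ upper triangular (possibly singular). By (a), $X^{\otimes 2n}v_t$ is a multiple of $Q^{\otimes 2n}v_t$. ∎

### Step 3. The gamma integrals

By the Cholesky factorization with the coordinates in reverse order, $W=UU^\top$ for a unique upper triangular $U$ with positive diagonal.

**Lemma 2** (Bartlett). *For any $\gamma>-1$, the variables $U_{11}^2,\dots,U_{dd}^2$ are independent, and $U_{ii}^2$ has the gamma density $x^{s_i-1}e^{-x}/\Gamma(s_i)$ with $s_i=\gamma+\frac{i+1}2$.*

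*Proof.* For $i\le j$ we have $w_{ij}=u_{ij}u_{jj}+\sum_{k>j}u_{ik}u_{jk}$. Order the pairs $(i,j)$ by decreasing $j$, and for fixed $j$ by decreasing $i$. The Jacobian matrix of $u\mapsto w$ is then triangular, with determinant $2^d\prod_ju_{jj}^{\,j}$. By (1), the density of $U$ is proportional to
$$
\prod_i u_{ii}^{2\gamma+i}e^{-u_{ii}^2}\ \prod_{i<j}e^{-u_{ij}^2}.
$$
Now substitute $x=u_{ii}^2$. ∎

Let $\lambda\vdash n$ have at most $d$ rows. Since $s_i\ge\gamma+1>n\ge\lambda_i$, Lemma 2 gives
$$
\mathbb E\prod_iU_{ii}^{-2\lambda_i}
=\prod_i\frac{\Gamma(s_i-\lambda_i)}{\Gamma(s_i)}
=\prod_i\prod_{j=1}^{\lambda_i}\frac{-2}{-2\gamma+2j-i-1}
=c_\lambda . \tag{6}
$$

In particular, $W^{11}=U_{11}^{-2}$ has a finite $n$th moment. By orthogonal invariance, so does every $W^{ii}$. Since $|W^{ij}|\le\operatorname{tr}W^{-1}$, all the expectations in (5) exist.

### Step 4. Comparing the two sides

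We must show that the tensor
$$
D=\mathbb E\,(W^{-1})^{[n]}-\sum_{\lambda\vdash n}c_\lambda P_{2\lambda}I^{[n]}
$$
is zero. By (3), $D$ is fixed by $Q^{\otimes 2n}$ for every $Q\in O(d)$, so $\langle D,Q^{\otimes 2n}v_t\rangle=\langle D,v_t\rangle$. By Lemma 1(c), it suffices to prove $\langle D,v_t\rangle=0$ for each tableau $t$ with at most $d$ rows.

Let $\mu$ be the shape of $t$. Since $W^{-1}=(U^{-1})^\top U^{-1}$ and $U^{-1}$ is upper triangular, (3) and Lemma 1(a) give
$$
\big\langle (W^{-1})^{[n]},v_t\big\rangle
=\big\langle I^{[n]},(U^{-1})^{\otimes 2n}v_t\big\rangle
=\Big(\prod_iU_{ii}^{-\mu_i}\Big)\big\langle I^{[n]},v_t\big\rangle .
$$
Take expectations, and use Lemma 1(b) and the self-adjointness of $P_{2\lambda}$. There are two cases.

*Some $\mu_i$ is odd.* Every basis tensor occurring in $v_t$ contains $e_i$ exactly $\mu_i$ times. Every basis tensor occurring in $I^{[n]}$ contains $e_i$ an even number of times. Hence $\langle I^{[n]},v_t\rangle=0$. Also $P_{2\lambda}v_t=0$ for all $\lambda$. So $\langle D,v_t\rangle=0$.

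*The shape is $\mu=2\lambda$ for some $\lambda\vdash n$.* Then, by (6),
$$
\langle D,v_t\rangle=\Big(\mathbb E\prod_iU_{ii}^{-2\lambda_i}-c_\lambda\Big)\big\langle I^{[n]},v_t\big\rangle=0 .
$$

Thus $D=0$. This proves (5), and hence the theorem. ∎

## 3. Complements

Nothing in this section is needed for the proof.

### 3.1 The case $n=2$

Let $x,y,z$ be the tensors with entries $\sigma^{k_1k_2}\sigma^{k_3k_4}$, $\sigma^{k_1k_3}\sigma^{k_2k_4}$ and $\sigma^{k_1k_4}\sigma^{k_2k_3}$. Then (5) reads
$$
\mathbb E\,(W^{-1})^{[2]}
=\frac1{\gamma(\gamma-1)}\cdot\frac{x+y+z}3+\frac1{\gamma(\gamma+\frac12)}\cdot\frac{2x-y-z}3
=\frac{(2\gamma-1)x+y+z}{\gamma(\gamma-1)(2\gamma+1)} .
$$
This agrees with the example in [Mat, §1.2].

### 3.2 The range of $\gamma$ is optimal

If $-1<\gamma\le n-1$ and $\sigma=I$, Lemma 2 gives
$$
\mathbb E\,(W^{11})^n=\frac1{\Gamma(\gamma+1)}\int_0^\infty x^{\gamma-n}e^{-x}\,dx=\infty .
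$$
A remark in [Mat, §5] extends the formula to all $\gamma>0$ at which no $C_\lambda(-2\gamma)$ vanishes. For $\gamma\le n-1$, that extension must therefore be read as an analytic continuation, not as an identity of expectations.

### 3.3 Why the same function governs Haar orthogonal matrices

Matsumoto points out the surprising fact that one function appears in two different random matrix models. Lemma 1 explains this, because it also yields the Haar formula of [CS, CM].

Let $d\ge n$, and let $X$ be a $d\times d$ matrix of independent standard Gaussians. Write $X=OR$, with $O$ orthogonal and $R$ upper triangular with positive diagonal. The law of $X$ is invariant under left multiplication by $O(d)$, so $O$ is Haar distributed and independent of $R$.

We have $\frac12R^\top R=\frac12X^\top X\sim W_d(\frac d2,I)$. By Lemma 2 with the coordinates reversed, the variables $\frac12R_{ii}^2$ are independent gamma variables of shapes $\frac{d-i+1}2$. Hence $\mathbb E\prod_iR_{ii}^{2\lambda_i}=C_\lambda(d)$. For $t$ of shape $2\lambda$, Lemma 1(a) now gives
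$$
\mathbb E[X^{\otimes 2n}]\,v_t=C_\lambda(d)\;\mathbb E[O^{\otimes 2n}]\,v_t .
$$
If row $i$ of $t$ has odd length, changing the sign of column $i$ of $O$ shows that $\mathbb E[O^{\otimes 2n}]v_t=0$. By Lemma 1(b), the identity
$$
\mathbb E[O^{\otimes 2n}]=\mathbb E[X^{\otimes 2n}]\sum_{\lambda\vdash n}\frac{P_{2\lambda}}{C_\lambda(d)}
$$
therefore holds on every $v_t$. Both sides are unchanged by right multiplication by $Q^{\otimes 2n}$ for $Q\in O(d)$. By Lemma 1(c), the identity holds on all of $\mathcal T$.

Put $\delta_{\mathfrak m}=\mathfrak mI^{[n]}$. Wick's formula says $\mathbb E[X^{\otimes 2n}]=\sum_{\mathfrak m}\delta_{\mathfrak m}\delta_{\mathfrak m}^\top$. Since $P_{2\lambda}$ is central and self-adjoint, (4) gives
$$
\mathbb E[O^{\otimes 2n}]=\sum_{\mathfrak m,\mathfrak n\in\mathcal M(2n)}\mathrm{Wg}^O(\mathfrak m^{-1}\mathfrak n;d)\;\delta_{\mathfrak m}\delta_{\mathfrak n}^\top ,
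$$
which is the Haar formula.

In both models, then, $C_\lambda$ comes from the diagonal of a triangular factor. For Haar matrices one divides by positive moments of gamma variables. For inverse Wishart matrices one multiplies by negative moments.
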